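\documentclass{amsart}
\usepackage{amsmath, amssymb}
\title{A short proof of Goff's higher dimensional Moore bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\Gamma}
\newcommand{\field}{{\bf k}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\g}{\operatorname{gr}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Goff's bound on the number of edges of a simplicial complex with given dimension and one-girth. The argument yields an explicit error term and extends to the higher face numbers.
\end{abstract}


\maketitle

\section{Introduction}

How dense can a graph be if all of its cycles are long? For regular graphs, counting the vertices of a ball gives the Moore bound. Alon, Hoory, and Linial showed that regularity is unnecessary.

\begin{theorem}[\cite{AHL}]
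\label{Irregular}
Suppose that a graph has $n$ vertices and average degree $a \geq 2$. If it has no cycle of length at most $2r$, then $n \geq 1+a\sum_{i=0}^{r-1}(a-1)^i$. If it has no cycle of length at most $2r+1$, then $n \geq 2\sum_{i=0}^{r}(a-1)^i$.
\end{theorem}

Their proof studies a non-returning random walk. It is recast in terms of entropy in \cite{BR}, and a spectral proof appears in \cite{HKM}. Lubotzky and Meshulam \cite{LM} and Goff \cite{Goff} found analogues for simplicial complexes, with different notions of girth. Our subject is Goff's analogue. We make no use of Theorem \ref{Irregular}.

Let $\K$ be a finite simplicial complex. We write $f_i(\K)$ for the number of its faces of cardinality $i+1$, $\K[S]$ for the subcomplex induced on a vertex set $S$, and $\lk_\K(F)$ for the link of a face $F$. Over a fixed field $\field$, Goff defines the \textit{one-girth} of $\K$ as
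$$\g_1(\K) := \min\{|S| : \tilde{H}_1(\lk_\K(F)[S];\field) \neq 0 \mbox{ for some } F \in \K\}.$$
The face $F$ may be empty, and $\min \emptyset = \infty$. For a graph this is the ordinary girth.

Goff's main theorem concerns a $(d-1)$-dimensional complex with $n$ vertices and $\g_1(\K) > 2r$. It bounds $f_1(\K)$ by $(2^{-1}+\epsilon)(d-1)^{1-1/r}n^{1+1/r}$ once $r/\log(n/d)$ is small, with a better constant if $\g_1(\K) > 2r+1$. The only earlier proof that we know is the original one, which adapts the random walk of \cite{AHL}. Since the walk must not use two sides of a triangle in succession, the uniform distribution on directed edges need not be stationary. Goff restores stationarity by estimating the density of links, pruning the graph iteratively, and constructing transition probabilities as the limit of a sequence of corrections \cite[Claim 2.7]{Goff}.

In Section \ref{Edges} we prove the theorem by a double count, with no random walk, iteration, or limit. We write down an explicit weight for each directed edge and compare it with the total weight of its continuations. On every edge, the product of the two resulting ratios is bounded below. At every vertex, the ratios sum to little more than $1$, apart from $O(d)$ exceptions. Summing over the edges gives the bound, with an explicit error term. In Section \ref{Faces} the same two facts give Goff's bound on the higher face numbers and, for each fixed $r$, the leading constant that he conjectured.

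Several ingredients come from earlier work. The reduction to graphs is Goff's, and Lemma \ref{Branches} is a version of his observation that short paths with the same endpoints must enter an endpoint through a clique \cite[Lemmas 2.2 and 2.6]{Goff}. The clique cover in Lemma \ref{Local} is Wagon's \cite{Wagon}, read in the complement. Gy\'arf\'as, Hubenko, and Solymosi \cite{GHS} used this cover, and the small overlaps among the neighborhoods of an independent set, to find large cliques in graphs with no induced $4$-cycle; see also \cite{LTTZ, FH}. Lemma \ref{Local} is a weighted variant of their argument. Labelings with bounded sums at vertices and large products on edges are used to bound spectral radii by Lu and Man \cite{LuMan}.

\section{One-girth and edges}
\label{Edges}

Our goal in this section is the following result. Logarithms are natural.

\begin{theorem}[{\cite[Theorem 2.1]{Goff}}]
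\label{Main}
For each $\epsilon > 0$ there is a $\delta > 0$, depending only on $\epsilon$, with the following property. Suppose that $r \geq 2$, that $\K$ is a $(d-1)$-dimensional simplicial complex with $n > d$ vertices, and that $r/\log(n/d) < \delta$. Then
\begin{align*}
f_1(\K) &\leq (2^{-1}+\epsilon)(d-1)^{1-1/r}n^{1+1/r} && \mbox{if } \g_1(\K) > 2r,\\
f_1(\K) &\leq (2^{-1-1/r}+\epsilon)(d-1)^{1-1/r}n^{1+1/r} && \mbox{if } \g_1(\K) > 2r+1.
\end{align*}
\end{theorem}

We first pass to graphs. A \textit{hole} is an induced cycle of length at least $4$. We write $N(v)$ for the set of neighbors of $v$, and $N[v] := N(v) \cup \{v\}$.

\begin{lemma}
\label{Reduction}
If $\K$ has dimension $d-1$ and $\g_1(\K) > g \geq 4$, then the graph of $\K$ has no clique with more than $d$ vertices and no hole of length at most $g$.
\end{lemma}
\begin{proof}
A clique with more than $d$ vertices is not a face, so it contains a minimal non-face $T$, and $|T| \geq 3$. For a $3$-subset $S$ of $T$, the complex $\lk_\K(T-S)[S]$ is the boundary of a triangle, which gives $\g_1(\K) \leq 3$. If $S$ is the vertex set of a hole, then $\K[S]$ is a circle, which gives $\g_1(\K) \leq |S|$.
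\end{proof}

Theorem \ref{Main} will follow from an inequality that holds for all values of the parameters.

\begin{theorem}
\label{Explicit}
Let $d, r \geq 2$ and $g \in \{2r,2r+1\}$. Let $G$ be a graph with $n$ vertices, no clique with more than $d$ vertices, and no hole of length at most $g$. Set
$$s := d-1, \qquad \lambda := \begin{cases} (s^{r-1}n)^{1/r} & \mbox{if } g = 2r,\\ (s^{r-1}n/2)^{1/r} & \mbox{if } g = 2r+1. \end{cases}$$
Then for every integer $t \geq 1$,
$$|E(G)| \leq \left(1+\frac{1}{t}\right)\frac{\lambda n}{2} + t(t+1)sn.$$
\end{theorem}

Fix such a graph $G$, and note that a clique inside a neighborhood $N(v)$ has at most $s$ vertices. For adjacent vertices $v,u$ and $k \geq 0$, let the \textit{branch} $B_k(v,u)$ be the set of last vertices of the induced paths that begin $v,u$ and have at most $k+1$ edges. Thus $B_0(v,u) = \{u\}$, and every $B_k(v,u)$ contains $u$ but no other vertex of $N[v]$. The first lemma says that branches behave much as they do in a tree.

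\begin{lemma}
\label{Branches}
Let $uv$ be an edge of $G$, and let $Z := N(v)-N[u]$. \newline
1) If $z,z'$ are distinct nonadjacent neighbors of $v$ and $j+k+2 \leq g$, then $B_j(v,z)$ and $B_k(v,z')$ are disjoint. \newline
2) If $0 \leq k \leq r-1$, then $B_{k+1}(u,v) = \{v\} \cup \bigcup_{z \in Z} B_k(v,z)$.
\end{lemma}
\begin{proof}
A vertex common to the two branches in Part 1 gives a walk from $z$ to $z'$ that has at most $j+k$ edges and meets $N[v]$ only in $z$ and $z'$. A shortest such walk forms, with $v$, a hole of length at most $j+k+2$, which is impossible.

In Part 2, the left side is contained in the right because deleting the first vertex of an induced path leaves an induced path. Conversely, let $P$ be an induced path that begins $v,z$, with $z \in Z$, and has at most $k+1$ edges. It does not contain $u$, since $z$ is the only neighbor of $v$ on $P$. If $u$ had a neighbor $y \neq v$ on $P$, then $y \neq z$, so $y \notin N[v]$ and $y \in B_1(v,u) \cap B_k(v,z)$. This contradicts Part 1, as $k+3 \leq r+2 \leq g$. Hence $u$ followed by $P$ is an induced path.
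\end{proof}

We weight a directed edge by the geometric mean of the sizes of its branches. For $u \in N(v)$, define
$$w_v(u) := \prod_{k=0}^{r-1}|B_k(v,u)|^{1/r} > 0, \qquad W_v(u) := \sum_{z \in N(v)-N[u]} w_v(z).$$

\begin{lemma}
\label{Weights}
Every edge $uv$ of $G$ satisfies $W_v(u)W_u(v) \leq \lambda^2 w_v(u)w_u(v)$.
\end{lemma}
\begin{proof}
Let $Z := N(v)-N[u]$ and $0 \leq k \leq r-1$. By Part 1 of Lemma \ref{Branches}, the vertices $z \in Z$ for which $B_k(v,z)$ contains a given vertex form a clique in $N(v)$. Part 2 therefore gives
$$\sum_{z \in Z}|B_k(v,z)| \leq s\,|B_{k+1}(u,v)|.$$
For $k=0$ the factor $s$ can be omitted, since the sets $B_0(v,z) = \{z\}$ are disjoint. By H\"older's inequality,
\begin{align*}
W_v(u) \leq \prod_{k=0}^{r-1}\Big(\sum_{z \in Z}|B_k(v,z)|\Big)^{1/r} &\leq \Big(s^{r-1}\prod_{k=1}^{r}|B_k(u,v)|\Big)^{1/r}\\
&= \big(s^{r-1}|B_r(u,v)|\big)^{1/r}\,w_u(v).
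\end{align*}
Multiply this by the same inequality with $u$ and $v$ exchanged. If $g=2r$, the lemma follows because each branch has at most $n$ vertices. If $g = 2r+1$, then $B_r(v,u)$ avoids $v$ and, by Part 1, every $B_{r-1}(v,z)$ with $z \in Z$. By Part 2 it is disjoint from $B_r(u,v)$, and so $|B_r(u,v)|\,|B_r(v,u)| \leq (n/2)^2$.
\end{proof}

The last lemma will be applied to the neighborhood of each vertex.

\begin{lemma}
\label{Local}
Let $L$ be a graph with no hole of length $4$ and no clique with more than $s$ vertices. Give each vertex $u$ a weight $w(u) > 0$, and let $W(u)$ be the total weight of the vertices outside $N[u]$. For every integer $t \geq 1$, there is a set $X$ of at most $t(t+1)s$ vertices such that $W$ is positive outside $X$ and
$$\sum_{u \notin X}\frac{w(u)}{W(u)} \leq 1+\frac{1}{t}.$$
\end{lemma}
\begin{proof}
The common neighbors of two nonadjacent vertices form a clique, so there are at most $s$ of them. List the vertices in nondecreasing order of $W$, and let $A$ be the longest initial segment that contains no independent set of size $t+1$.

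Take a largest independent subset $J$ of $A$. For $x \in J$, the vertices $y \in A$ with $N[y] \cap J = \{x\}$ form a clique, since two nonadjacent ones could replace $x$ in $J$. Every other vertex of $A$ is a common neighbor of two members of $J$. Hence $|A| \leq ts+\binom{t}{2}s = \binom{t+1}{2}s$. If $A = V(L)$, take $X = A$.

Otherwise, $A$ together with the next vertex of the list contains an independent set $I$ of size $t+1$. Let $X$ consist of $A$ and the at most $\binom{t+1}{2}s$ vertices that have two or more neighbors in $I$. A vertex outside $X$ lies in $N[z]$ for at most one $z \in I$, so it contributes to at least $t$ of the sums $W(z)$. By the order of the list, every $u \notin X$ satisfies
$$(t+1)W(u) \geq \sum_{z \in I}W(z) \geq t\sum_{y \notin X}w(y) > 0.$$
Thus $w(u)/W(u) \leq (1+1/t)\,w(u)/\sum_{y \notin X}w(y)$, and we sum over $u \notin X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Explicit}]
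For each vertex $v$, apply Lemma \ref{Local} to the graph induced on $N(v)$ with the weights $w_v$. We obtain a set $X_v$ of size at most $t(t+1)s$ such that the ratios $\rho_v(u) := w_v(u)/W_v(u)$ satisfy
\begin{equation}
\label{VertexSum}
\sum_{u \in N(v)-X_v}\rho_v(u) \leq 1+\frac{1}{t}.
\end{equation}
Call an edge $uv$ \textit{good} if $u \notin X_v$ and $v \notin X_u$. All but at most $t(t+1)sn$ edges are good. On a good edge, Lemma \ref{Weights} says that
\begin{equation}
\label{EdgeProduct}
\rho_v(u)\rho_u(v) \geq \lambda^{-2},
\end{equation}
and hence $\rho_v(u)+\rho_u(v) \geq 2/\lambda$. By (\ref{VertexSum}), the sum of $\rho_v(u)+\rho_u(v)$ over all good edges is at most $(1+1/t)n$. So there are at most $(1+1/t)\lambda n/2$ good edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume that $d \geq 2$, since otherwise there are no edges. Let $c = 2^{-1}$ in the first case and $c = 2^{-1-1/r}$ in the second. Lemma \ref{Reduction} and Theorem \ref{Explicit} give
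$$f_1(\K) \leq \left(c+\frac{c}{t}+t(t+1)\Big(\frac{d-1}{n}\Big)^{1/r}\right)(d-1)^{1-1/r}n^{1+1/r}.$$
The hypothesis $r/\log(n/d) < \delta$ means that $(d/n)^{1/r} < e^{-1/\delta}$. Take $t = \lceil 1/\epsilon \rceil$, so that $c/t \leq \epsilon/2$, and choose $\delta$ with $t(t+1)e^{-1/\delta} \leq \epsilon/2$.
\end{proof}

\section{One-girth and faces of higher dimension}
\label{Faces}

The proof of Theorem \ref{Main} is complete, and we turn to a further use of (\ref{VertexSum}) and (\ref{EdgeProduct}). For fixed $r \geq 2$ and $0 \leq i \leq d-1$, put
$$p_i := 1+\frac{1}{r}+\ldots+\frac{1}{r^i}, \qquad M_i(d) := \prod_{j=1}^{i}(d-j)^{1-1/r^{i+1-j}}.$$
The exponents in $M_i(d)$ add up to $i+1-p_i$, and each $d-j$ is at least $d/(i+1)$. Hence
\begin{equation}
\label{SizeM}
(i+1)^{-i}d^{i+1-p_i} \leq M_i(d) \leq d^{i+1-p_i}.
\end{equation}

\begin{theorem}
\label{Higher}
For $r \geq 2$, $i \geq 0$, and $\epsilon > 0$, there is a constant $K = K(r,i,\epsilon)$ such that every complex $\K$ with dimension $d-1 \geq i$, $n \geq Kd$ vertices, and $\g_1(\K) > 2r$ satisfies
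$$f_i(\K) \leq \left(\frac{1}{(i+1)!}+\epsilon\right)M_i(d)\,n^{p_i}.$$
\end{theorem}
\begin{proof}
By Lemma \ref{Reduction}, it is enough to prove this bound for the number of $(i+1)$-cliques in a graph $G$ with no clique larger than $d$ and no hole of length at most $2r$. We do so by induction on $i$, the case $i=0$ being immediate. Below, $o(1)$ refers to $n/d \to \infty$ with $r$ and $i$ fixed, uniformly in $d$ and $G$.

Let $i \geq 1$ and $p := p_{i-1} \in [1,2)$, and define $s$ and $\lambda$ as in Theorem \ref{Explicit} with $g=2r$. Then $n\lambda^p = s^{1-1/r^i}n^{p_i}$ and $sn^p = (s/n)^{1/r^i}n\lambda^p$. Since $t$ is arbitrary in Lemma \ref{Moments} below, that lemma gives
$$\sum_v(\deg v)^p \leq (1+o(1))(d-1)^{1-1/r^i}n^{p_i}.$$
Fix $\eta > 0$, and let $K' := K(r,i-1,\eta)$. If $\deg v \geq K'd$, then by induction $N(v)$ contains at most $(1/i!+\eta)M_{i-1}(d-1)(\deg v)^p$ cliques of size $i$. Otherwise it contains at most $(K'd)^i$. Sum over $v$, and use $M_i(d) = (d-1)^{1-1/r^i}M_{i-1}(d-1)$. The number of $(i+1)$-cliques of $G$ is then at most
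$$\frac{1/i!+\eta}{i+1}(1+o(1))M_i(d)\,n^{p_i} + (K'd)^in.$$
By (\ref{SizeM}) and $p_i > 1$, the last term is $o(1)M_i(d)n^{p_i}$. Taking $\eta = \epsilon$ completes the induction.
\end{proof}

\begin{lemma}
\label{Moments}
In the setting of Theorem \ref{Explicit}, if $1 \leq p \leq 2$, then
$$\Big(\sum_v(\deg v)^p\Big)^{1/p} \leq \left(1+\frac{1}{t}\right)(n\lambda^p)^{1/p} + \big(2t(t+1)sn^p\big)^{1/p}.$$
\end{lemma}
\begin{proof}
Write $\deg v = a(v)+b(v)$, where $a(v)$ counts the good edges at $v$. Use (\ref{EdgeProduct}), the Cauchy--Schwarz inequality, and (\ref{VertexSum}). With $u$ ranging over the vertices for which $uv$ is good, we get
$$a(v)^2 \leq \lambda^2\Big(\sum_u\sqrt{\rho_v(u)\rho_u(v)}\Big)^2 \leq \lambda^2\left(1+\frac{1}{t}\right)\sum_u\rho_u(v).$$
Summing over $v$ and using (\ref{VertexSum}) again gives $\sum_v a(v)^2 \leq (1+1/t)^2n\lambda^2$. By the power mean inequality, $\sum_v a(v)^p \leq (1+1/t)^pn\lambda^p$. Also, $\sum_v b(v)^p \leq n^{p-1}\sum_v b(v) \leq 2t(t+1)sn^p$. Minkowski's inequality finishes the proof.
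\end{proof}

Theorem \ref{Higher} implies the bound $f_i(\K) \leq C_{r,i}\,d^{i+1-p_i}n^{p_i}$ of \cite[Theorem 3.1]{Goff} for all $n$ and $d$. Indeed, $f_i(\K) = 0$ if $i \geq d$. Otherwise, with $K = K(r,i,1)$, use (\ref{SizeM}) when $n \geq Kd$ and $f_i(\K) \leq n^{i+1}$ when $n < Kd$. Theorem \ref{Higher} also proves \cite[Conjecture 3.3]{Goff}, provided that the $\delta$ in that conjecture may depend on $r$ and $i$ as well as on $\epsilon$. For $i \geq 2$, we have not shown that $\delta$ can be chosen independently of $r$, as it is in Theorem \ref{Main}.

\begin{thebibliography}{99}

\bibitem{AHL} N.~Alon, S.~Hoory, and N.~Linial, The Moore bound for irregular graphs, Graphs Combin. {\bf 18} (2002), 53--57.

\bibitem{BR} S.~A.~Babu and J.~Radhakrishnan, An entropy based proof of the Moore bound for irregular graphs, arXiv:1011.1058.

\bibitem{FH} G.~Fl{\o}ystad and A.~F.~Holmsen, Clique number and triangle densities in $C_4$-free graphs, arXiv:2608.19686.

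\bibitem{Goff} M.~Goff, Higher dimensional Moore bounds, arXiv:0906.0763.

\bibitem{GHS} A.~Gy\'arf\'as, A.~Hubenko, and J.~Solymosi, Large cliques in $C_4$-free graphs, Combinatorica {\bf 22} (2002), 269--274.

\bibitem{HKM} J.-T.~Hsieh, P.~K.~Kothari, and S.~Mohanty, A simple and sharper proof of the hypergraph Moore bound, arXiv:2207.10850.

\bibitem{LTTZ} P.-S.~Loh, M.~Tait, C.~Timmons, and R.~M.~Zhou, Induced Tur\'an numbers, arXiv:1610.06521.

\bibitem{LuMan} L.~Lu and S.~Man, Connected hypergraphs with small spectral radius, arXiv:1402.5402.

\bibitem{LM} A.~Lubotzky and R.~Meshulam, A Moore bound for simplicial complexes, Bull. London Math. Soc. {\bf 39} (2007), 353--358.

\bibitem{Wagon} S.~Wagon, A bound on the chromatic number of graphs without certain induced subgraphs, J. Combin. Theory Ser. B {\bf 29} (1980), 345--346.

\end{thebibliography}
\end{document}
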